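\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}

\begin{document}

\title[The rank of instanton and Ulrich sheaves]{The rank of instanton and Ulrich sheaves on polarized complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Instanton sheaves, Ulrich bundles, Ulrich complexity, complete intersections, topological $K$-theory}

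\begin{abstract}
We give smooth complex projective varieties of dimension $n$ on which every Ulrich bundle, for every polarization, has rank at least $(n/C)^{n/2}$, where $C$ is an absolute constant. The same bound holds for instanton sheaves of positive rank and arbitrary charge. There are Fano examples with the bound $(n/C)^{n/4}$. On suitable Veronese varieties we show that the least rank of an instanton sheaf is $n!$ up to an exponential factor. All these bounds come from one divisibility theorem for sheaves on complete intersections. Finally we relate $H$-instantons of minimal charge on hypersurfaces of $\PP^4$ to a conjecture of Griffiths and Harris.
\end{abstract}
\maketitle

\section*{Introduction}

A mathematical instanton on $\PP^3$ is a stable bundle of rank two with trivial determinant whose twist by $\sO(-2)$ has no cohomology. Antonelli and Malaspina \cite{AM} extended this notion to any polarized threefold $(X,H)$. Their $H$-instantons of minimal charge are twists of Ulrich bundles. Antonelli and Casnati \cite{AC} then defined instanton sheaves of any rank in any dimension. Again the Ulrich sheaves are those whose charge, now called the quantum number, is as small as possible.

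Two questions go back to \cite{ESW}: does every polarized variety carry an Ulrich sheaf, and what is the least rank of one? Anghel \cite{An} recently answered the first in the negative; see also \cite{Lo,GL}. There are two natural ways to relax the problem.
\begin{itemize}
\item One can change the polarization. By Coskun and Huizenga \cite{CH}, every smooth complex surface has Ulrich bundles of rank two for all large multiples of an ample divisor.
\item One can allow higher charge, as in \cite{AM,AC}, where many instantons of rank two are constructed.
\end{itemize}
We show that in high dimension neither relaxation yields sheaves of small rank, even when both are allowed at once. We work over $\mathbb C$.

\begin{theoremint}\label{t1}
There is an absolute constant $C$ such that the following hold for all $n\ge3$. Let $d$ be a positive integer divisible by every prime $p\le n$.
\begin{enumerate}
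\item[(i)] Let $X\subset\PP^{n+1}$ be any smooth hypersurface of degree $d$. For every polarization $H$, every Ulrich bundle on $(X,H)$ has rank at least $(n/C)^{n/2}$.
\item[(ii)] Let $X\subset\PP^{n+4}$ be any smooth complete intersection of type $(d,d,d,d)$. For every polarization $H$, every $H$-instanton sheaf of positive rank has rank at least $(n/C)^{n/2}$, whatever its defect and quantum number.
\item[(iii)] There is a smooth Fano $n$-fold on which the conclusion of \textup{(ii)} holds with the bound $(n/C)^{n/4}$.
\end{enumerate}
\end{theoremint}

Let us compare this with earlier work. Lopez and Raychaudhury \cite{LR1,LR2} excluded Ulrich bundles of rank at most three on most complete intersections of dimension at least four and on their Veronese embeddings. For a smooth hypersurface with its hyperplane polarization, the conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} predicts a lower bound of order $2^{n/2}$ for the rank of any nonsplit aCM bundle. Erman \cite{Er} proved this for generic forms. Theorem \ref{t1} concerns special degrees and a different class of sheaves. Its bound is superexponential, needs no genericity, and holds in all embeddings at once.

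On projective space the method gives the correct order of growth.

\begin{theoremint}\label{t2}
Let $\rho(n,m)$ be the least positive rank of an instanton sheaf on $(\PP^n,\sO(m))$, where $n\geq3$. If $m$ is divisible by every prime $p\le n$, then
\[
(n/C)^n\le\rho(n,m)\le n!.
\]
For every prime $p$ dividing $m$ we have $\rho(n,m)\ge p^{\,n/p-5}/(2n)$.
\end{theoremint}

For Ulrich sheaves, Eisenbud and Schreyer already observed that the rank is divisible by the $p$-part of $n!$ whenever $p\mid m$ \cite[Section 5]{ESW}. That observation is the closest precedent for this paper. What is new in Theorem \ref{t2} is that positive charge saves at most an exponential factor.

In Section 1 we recall the definitions and isolate the only property that we use: the Hilbert polynomial of an instanton has at least $n-3$ consecutive integer roots. In Section 2 we translate this into a formula for the Chern character. We then pull the sheaf back to a projective space of about half the dimension, which maps continuously to $X$. The use of the $K$-theory of projective space to detect denominators of such power series goes back to Atiyah and Todd \cite{AT}. The series that occur are, up to normalization, the classes $\rho^q$ of \cite{Ad}.

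In Section 3 we prove the divisibility theorem. It rests on two points. The degrees of $X$ and the polarization contribute poles at the same roots of unity, so no choice of $H$ cancels the obstruction. The unknown charge is removed by a differential operator of bounded order, at a bounded $p$-adic cost. Theorems \ref{t1} and \ref{t2} follow in Section 4.

In Section 5 we return to low dimension. For threefolds our method falls short of an unconditional nonexistence theorem in rank two, and we obtain one only assuming a conjecture of Griffiths and Harris. We prove nothing here about the moduli spaces of $H$-instantons. We also do not know whether the exponent $n/2$ in Theorem \ref{t1} is optimal.

\section{Instanton sheaves and Ulrich sheaves}

Let $X$ be a smooth projective variety of dimension $n\ge3$ and let $H$ be a very ample divisor. A coherent sheaf $\sE$ is \emph{Ulrich} if $\sE(-tH)$ has no cohomology for $1\le t\le n$.

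An \emph{$H$-instanton sheaf} in the sense of \cite{AC} has a defect $\delta\in\{0,1\}$, and its definition includes the following vanishings:
\begin{equation}\label{inst}
\begin{aligned}
H^i(X,\sE(-(i+1)H))&=0&&\text{for }0\le i\le n-2,\\
H^i(X,\sE((\delta-i)H))&=0&&\text{for }2\le i\le n,\\
H^i(X,\sE(-iH))&=0&&\text{for }2\le i\le n-2.
\end{aligned}
\end{equation}
The \emph{quantum number} is $h^1(X,\sE(-H))$. The definition also contains numerical symmetry conditions, which we do not need. An $H$-instanton bundle of \cite{AM}, twisted by $H$, satisfies \eqref{inst} with $n=3$ and $\delta=0$.

\begin{definition}
Let $0\le c\le n$. A coherent sheaf $\sE$ \emph{satisfies $(Z_c)$} with respect to $H$ if the polynomial $\chi(\sE(tH))$ vanishes at $n-c$ consecutive integers.
\end{definition}

\begin{lemma}\label{roots}
Ulrich sheaves satisfy $(Z_0)$. An $H$-instanton sheaf of defect $\delta$ satisfies $(Z_{2+\delta})$, and hence $(Z_3)$.
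\end{lemma}

\begin{proof}
The first assertion is clear. For the second, tensor twists of $\sE$ with the exact Koszul complex of $n+1$ sections of $\sO_X(H)$ with no common zero. Reading the complex from either end, we find that $H^i(\sE(-tH))=0$ as soon as one of the following holds:
\begin{itemize}
\item $H^{i-l}(\sE((-t+l+1)H))=0$ for all $l\ge0$;
\item $H^{i+l}(\sE((-t-l-1)H))=0$ for all $l\ge0$.
\end{itemize}
By induction on $t$, the first line of \eqref{inst} gives $H^i(\sE(-tH))=0$ for $i\le n-2$ and $t\ge i+1$. By descending induction, the second line gives the same vanishing for $i\ge2$ and $t\le i-\delta$. Together with the third line, this shows that $\sE(-tH)$ has no cohomology for $2\le t\le n-1-\delta$.
\end{proof}

\section{Chern characters on complete intersections}

From now on $X\subset\PP^{n+s}$ is a smooth complete intersection of dimension $n\ge3$ and type $(d_1,\dots,d_s)$. We allow $s=0$, that is, $X=\PP^n$. Let $h$ be the hyperplane class. Since $\Pic(X)=\ZZ h$, every polarization has the form $H=mh$ with $m\ge1$. Set
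\[
k=n\quad\text{if }s=0,\qquad k=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\quad\text{if }s>0.
\]

\begin{remark}\label{exist}
Every such $(X,H)$ carries Ulrich bundles. For $m=1$ this is proved in \cite{HUB}, and it passes to all $m$ by \cite[Section 5]{ESW}. On $(\PP^n,\sO(m))$ there is one of rank $n!$ \cite[Section 3]{Be}. Ulrich bundles are instantons with defect and quantum number zero, so none of our statements is vacuous.
\end{remark}

For a coherent sheaf $\sE$ of rank $r$, define rational numbers $a_i$ by
\[
\ch_i(\sE)\cdot h^{n-i}=a_i\deg X,
\]
and put $a(x)=\sum_{i=0}^n a_ix^i$. Thus $a(0)=r$. We identify $\QQ[[x]]$ with $\QQ[[y]]$ through $y=e^x-1$.

\begin{lemma}\label{integral}
Modulo $y^{k+1}$, the series $a(x)$ is a polynomial in $y$ with integer coefficients.
\end{lemma}

\begin{proof}
There is a continuous map $g:\PP^k\to X$ such that $g^*h$ is the hyperplane class $x$ of $\PP^k$. For $s=0$ take the identity. For $s>0$ the pair $(\PP^{n+s},X)$ is $n$-connected, by the Lefschetz theorem. Since $\PP^k$ is a CW complex of dimension $2k<n$, a linear embedding $\PP^k\to\PP^{n+s}$ is homotopic to a map into $X$.

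In both cases $H^{2i}(X,\QQ)=\QQ h^i$ for $i\le k$, so $\ch_i(\sE)=a_ih^i$ in this range. A finite locally free resolution of $\sE$ defines a class in the topological $K$-group of $X$. Its pull-back by $g$ has Chern character $a(x)$ modulo $x^{k+1}$. The ring $K^0(\PP^k)$ is generated by $[\sO(1)]-1$, whose Chern character is $y$. The lemma follows.
\end{proof}

For a positive integer $q$ we write
\[
[q]=\frac{(1+y)^q-1}{qy}\in1+y\,\QQ[y],
\]
and we set
\begin{equation}\label{Aw}
A=[m]^{n+1}\prod_{i=1}^s[d_i],\qquad w=y\,[m]=\frac{e^{mx}-1}{m}.
\end{equation}

\begin{proposition}\label{congruence}
Suppose that $\sE$ has rank $r$ and satisfies $(Z_c)$ with respect to $H=mh$. Then there are a polynomial $Q$ with rational coefficients and a series $G\in\ZZ[[y]]$ such that
\[
\deg Q\le c,\qquad Q(0)=r,\qquad Q(w)\equiv A\,G\pmod{y^{k+1}}.
\]
\end{proposition}

\begin{proof}
After twisting $\sE$ by a multiple of $H$, we may assume that $\chi(\sE(tH))$ vanishes at the integers $t$ with $-n\le t\le -c-1$. The polynomials of degree at most $n$ with these roots form a space of dimension $c+1$. The polynomials $\binom{t+l+n}{n}$, for $0\le l\le c$, belong to it and are linearly independent. Hence
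\[
\chi(\sE(tH))=\sum_{l=0}^cb_l\binom{t+l+n}{n}\qquad\text{with }b_l\in\QQ.
\]

Let $\tau(x)=x/(1-e^{-x})$. The Todd class of $X$ is $T(h)$, where
\[
T(x)=\tau(x)^{n+s+1}\prod_{i=1}^s\tau(d_ix)^{-1}.
\]
By Riemann--Roch, $\chi(\sE(tH))$ is the coefficient of $x^n$ in $(\deg X)\,a(x)T(x)e^{tmx}$. By Riemann--Roch on $\PP^n$, the number $\binom{t+l+n}{n}$ is the coefficient of $x^n$ in $m^{-n}\tau(mx)^{n+1}e^{(t+l)mx}$. Comparing the coefficients of the powers of $t$, we obtain
\[
a(x)T(x)\equiv\frac{\sum_l b_le^{lmx}}{m^n\deg X}\,\tau(mx)^{n+1}\pmod{x^{n+1}}.
\]
Since $e^{mx}=1+mw$, the fraction is a polynomial $Q(w)$ of degree at most $c$. Setting $x=0$ gives $Q(0)=r$. Therefore
\begin{equation}\label{chern}
a(x)\equiv Q(w)\Bigl(\frac{\tau(mx)}{\tau(x)}\Bigr)^{n+1}\prod_{i=1}^s\frac{\tau(d_ix)}{\tau(x)}\pmod{x^{n+1}}.
\end{equation}

Now $\tau(qx)/\tau(x)=(1+y)^{q-1}/[q]$. So \eqref{chern} reads $Q(w)\equiv A\,(1+y)^{-e}a(x)$ for an integer $e$, and we conclude by Lemma \ref{integral}.
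\end{proof}

\section{Divisibility of the rank}

Fix a prime $p$, and let $v_p$ be the $p$-adic valuation with $v_p(p)=1$. Let $s_p$ be the number of indices $i$ such that $p\mid d_i$.

\begin{theorem}\label{main}
Let $\sE$ be a coherent sheaf of rank $r>0$ on $X$ satisfying $(Z_c)$ with respect to $H=mh$. Put
\[
\nu=\begin{cases}s_p+n+1&\text{if }p\mid m,\\ s_p-c&\text{if }p\nmid m,\end{cases}
\]
and suppose that $\nu\ge1$. Then for every integer $j$ with $0\le j\le k/(p-1)$,
\begin{equation}\label{bound}
v_p(r)\ \ge\ j-\Bigl\lfloor\frac jp\Bigr\rfloor-c-v_p(c!)-v_p\binom{\nu+j-1}{j}.
\end{equation}
\end{theorem}

If $s_p>c$, the hypothesis $\nu\ge1$ holds for every polarization.

The proof takes place in the ring
\[
\sR=\Bigl\{\sum_{i\ge0}f_iy^i\in\QQ_p[[y]]\ :\ v_p(f_i)\ge-\frac{i}{p(p-1)}\text{ for all }i\Bigr\}.
\]
It contains $\ZZ_p[[y]]$ and is stable under the derivation $D=y\,\frac{d}{dy}$. An element $f\in\sR$ with constant term $1$ is a unit of $\sR$, because each coefficient of $\sum_l(1-f)^l$ is a finite sum of terms satisfying the required bound. Write $\varphi=[p]$.

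\begin{lemma}\label{factor}
If $p\nmid q$, then $[q]$ is a unit of $\sR$. If $p\mid q$, then $[q]$ is $\varphi$ times a unit of $\sR$.
\end{lemma}

\begin{proof}
Over an algebraic closure of $\QQ_p$ we have
\[
[q]=\prod_{\zeta^q=1,\ \zeta\ne1}\Bigl(1+\frac{y}{1-\zeta}\Bigr).
\]
When $p\mid q$, the factors with $\zeta$ of order $p$ have product $\varphi$. If $\zeta$ has order $p^b$ with $b\ge2$, then $v_p(1-\zeta)=1/(p^{b-1}(p-1))$. If the order of $\zeta$ is not a power of $p$, then $v_p(1-\zeta)=0$. In both of these cases $v_p(1-\zeta)\le1/(p(p-1))$. So the product of the factors with $\zeta$ not of order $p$, which has rational coefficients and constant term $1$, is a unit of $\sR$.
\end{proof}

\begin{lemma}\label{coordinate}
There are $\varepsilon\in1+y\ZZ[y]$ and $u\in y+y^2\ZZ_p[[y]]$ such that
\[
\varphi=\varepsilon\Bigl(1+\frac{u^{p-1}}p\Bigr).
\]
If $f\in\sR$ is expanded as $\sum g_iu^i$, then $v_p(g_i)\ge-i/(p(p-1))$ for all $i$.
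\end{lemma}

\begin{proof}
The binomial theorem gives $\varphi=\varepsilon+y^{p-1}/p$ with $\varepsilon\in1+y\ZZ[y]$. Since $p-1$ is invertible in $\ZZ_p$, we can take $u=y\,\varepsilon^{-1/(p-1)}$. Inverting this series gives $y\in u\ZZ_p[[u]]$. Hence $g_i$ is a $\ZZ_p$-linear combination of the coefficients of $1,y,\dots,y^i$ in $f$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Q$ and $G$ as in Proposition \ref{congruence}. By \eqref{Aw} and Lemma \ref{factor} we have $AG\in\varphi^\mu\sR$, where $\mu=s_p+n+1$ if $p\mid m$ and $\mu=s_p$ otherwise.

\smallskip
\textbf{Step 1:} Eliminating the charge.

Since $dw/dy=(1+y)^{m-1}$, the derivation $\theta=w\,\frac{d}{dw}$ of $\QQ_p[[y]]$ is
\[
\theta=(1+y)^{1-m}\,[m]\,D.
\]
It preserves the ideal $(y^{k+1})$ and satisfies $\theta(w^i)=iw^i$. So the operator $L=\prod_{i=1}^c(i-\theta)$ sends $Q(w)$ to the constant $c!\,r$, and
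\begin{equation}\label{elim}
c!\,r\equiv L(AG)\pmod{y^{k+1}}.
\end{equation}

Both $\varphi$ and $D\varphi$ lie in $p^{-1}\ZZ[y]$. Hence for $f\in\sR$ and $b\in\ZZ$ the elements
\[
\varphi^bf\qquad\text{and}\qquad D(\varphi^bf)=\varphi^{b-1}\bigl(b\,f\,D\varphi+\varphi\,Df\bigr)
\]
lie in $p^{-1}\varphi^{b-1}\sR$. Applying Lemma \ref{factor} to $[m]$, we get for every integer $i$
\[
(i-\theta)(\varphi^b\sR)\subset\begin{cases}p^{-1}\varphi^{b}\sR&\text{if }p\mid m,\\ p^{-1}\varphi^{b-1}\sR&\text{if }p\nmid m.\end{cases}
\]
Using this $c$ times gives $L(AG)\in p^{-c}\varphi^\nu\sR$ in both cases.

\smallskip
\textbf{Step 2:} Reading off a denominator.

By Step 1, congruence \eqref{elim} and Lemma \ref{coordinate}, there is $f\in\sR$ with
\[
p^c\,c!\,r\,\Bigl(1+\frac{u^{p-1}}p\Bigr)^{-\nu}\equiv f\pmod{u^{k+1}}.
\]
Since $(p-1)j\le k$, we may compare the coefficients of $u^{(p-1)j}$. On the left this coefficient is
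\[
(-1)^j\,p^{c-j}\,c!\,r\binom{\nu+j-1}{j},
\]
which is nonzero because $\nu\ge1$. On the right it has valuation at least $-j/p$, by Lemma \ref{coordinate}. The valuation is an integer, so it is at least $-\lfloor j/p\rfloor$. This is \eqref{bound}.
\end{proof}

\begin{corollary}\label{sum}
Let $\sE$ have rank $r>0$ and satisfy $(Z_c)$ with respect to $mh$. Let $\mathcal P$ be a finite set of primes such that each $p\in\mathcal P$ divides $m$ or has $s_p>c$. Then for each $p\in\mathcal P$,
\begin{equation}\label{simple}
v_p(r)\ge\frac kp-1-c-v_p(c!)-\log_p(2n+s).
\end{equation}
Consequently
\begin{equation}\label{logr}
\log r\ge k\sum_{p\in\mathcal P}\frac{\log p}p-(c+1)\sum_{p\in\mathcal P}\log p-|\mathcal P|\log(2n+s)-\log c!.
\end{equation}
\end{corollary}

\begin{proof}
Take $j=\lfloor k/(p-1)\rfloor$ in \eqref{bound}. Then
\[
j-\lfloor j/p\rfloor\ge\frac{(p-1)j}p>\frac kp-1.
\]
By Legendre's formula, a prime power dividing a nonzero binomial coefficient $\binom Nj$ is at most $\max(N,1)$. Here $N=\nu+j-1\le2n+s$, which gives \eqref{simple}. Multiplying by $\log p$ and summing over $\mathcal P$ gives \eqref{logr}.
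\end{proof}

\section{The case of highly divisible degrees}

We use the classical estimates of Mertens and Chebyshev: for $N\ge2$,
\begin{equation}\label{primes}
\sum_{p\le N}\frac{\log p}p=\log N+O(1),\quad\sum_{p\le N}\log p=O(N),\quad\sum_{p\le N}1=O\Bigl(\frac N{\log N}\Bigr).
\end{equation}
All implied constants in this section are absolute. In particular they do not depend on $m$, on the degrees or on the sheaf.

\begin{proof}[Proof of Theorem \ref{t1}]
For (i) and (ii), let $\mathcal P$ be the set of primes $p\le n$. By Lemma \ref{roots} we may take $c=0$ in (i), where $s_p=1$, and $c=3$ in (ii), where $s_p=4$. Thus $s_p>c$ for all $p\in\mathcal P$, and Corollary \ref{sum} applies for every $m$. From \eqref{logr} and \eqref{primes} we obtain
\[
\log r\ge k\log n-O(n)=\frac n2\log n-O(n).
\]

For (iii) we may assume $n\ge16$, after enlarging $C$. Let $\mathcal P$ be the set of primes $p\le\sqrt n/2$. Let $X$ be a smooth complete intersection of dimension $n$ with four equations of degree $p$ for each $p\in\mathcal P$. Then $s\le2\sqrt n$ and
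\[
\sum_i(d_i-1)=4\sum_{p\in\mathcal P}(p-1)\le\frac n2.
\]
So $-K_X=\bigl(n+1-\sum_i(d_i-1)\bigr)h$ is ample. Since $s_p=4$ for $p\in\mathcal P$, Corollary \ref{sum} applies with $c=3$ for every $m$. It gives
\[
\log r\ge k\log(\sqrt n/2)-O(n)=\frac n4\log n-O(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Here $s=0$, $k=n$ and $c=3$. If every prime $p\le n$ divides $m$, then \eqref{logr} and \eqref{primes} give $\log r\ge n\log n-O(n)$. The upper bound is in Remark \ref{exist}. The last assertion follows from \eqref{simple}, since $v_p(3!)\le1$.
\end{proof}

\begin{remark}
Far fewer roots already force a large rank. Since $v_2(c!)\le c$, inequality \eqref{simple} shows that a sheaf of positive rank satisfying $(Z_c)$ on $(\PP^n,\sO(2))$ has rank at least $2^{\,n/2-2c}/(4n)$. So the rank is exponential in $n$ as soon as $4n/5$ consecutive twists by $\sO(2)$ have no cohomology.
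\end{remark}

\section{Some cases in low dimension}

Theorem \ref{main} gives information in small dimension as well. Let $X\subset\PP^6$ be a smooth sextic fivefold and take $c=0$. For $p=2$ and $p=3$ we have $\nu\in\{1,7\}$, and $j=1$ is allowed. Hence every Ulrich bundle on this Fano variety, for every polarization, has rank divisible by six.

For a hypersurface of $\PP^4$ we have $k=1$, so Lemma \ref{integral} controls only the first Chern class. The next denominator then constrains the degrees of curves.

\begin{proposition}\label{threefold}
Let $X\subset\PP^4$ be a smooth hypersurface whose degree $d$ is not prime to $6$. If $X$ carries an Ulrich bundle of rank two for some polarization, then $X$ contains an irreducible curve whose degree is not divisible by $d$.
\end{proposition}

\begin{proof}
Let $\sE$ be Ulrich of rank two for $mh$. Then \eqref{chern} holds for $\sE$ itself, with $Q=2$. Since $\log\tau(x)\equiv x/2-x^2/24$ modulo $x^3$, we get
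\[
a(x)\equiv2\exp\Bigl(\alpha x-\frac{\beta x^2}{24}\Bigr)\pmod{x^3},\qquad\alpha=\frac{4m+d-5}2,\quad\beta=4m^2+d^2-5.
\]
Hence $c_1(\sE)=2\alpha h$ and
\[
\frac{c_2(\sE)\cdot h}{d}=\alpha^2+\frac\beta{12}=\frac{3(4m+d-5)^2+4m^2+d^2-5}{12}.
\]
If $d$ is even, the numerator is congruent to $2$ modulo $4$. If $3\mid d$, it is congruent to $m^2+1$ modulo $3$, which is never zero. So the algebraic one-cycle $c_2(\sE)$ has degree not divisible by $d$, and the same is true of one of its components.
\end{proof}

\begin{remark}
Griffiths and Harris \cite{GH} conjectured that every curve on a very general hypersurface of degree $d\ge6$ in $\PP^4$ has degree divisible by $d$. Suppose that this holds for one $d$ not prime to $6$. Proposition \ref{threefold} then gives a smooth threefold with no Ulrich bundle of rank two, and so with no $H$-instanton of minimal charge in the sense of \cite{AM}, for any $H$. The rank two theorem of \cite{CH} would therefore fail in dimension three. This conclusion is conditional, and nothing else in the paper depends on it.
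\end{remark}

\end{document}
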